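\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ocdw}{O_{\text{CDW}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Exact supersolid threshold of the one-dimensional extended Bose-Hubbard model at large filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the onset of crystalline order in the one-dimensional extended Bose-Hubbard model at large filling $\rho$, for on-site repulsion $U$ at least as large as the hopping $t$. Near $V=U/2$ the model splits into two rotor chains whose Josephson coupling is set by the sublattice imbalance. We prove that the order parameter follows from a minimization in one variable, and that true long-range order holds above the resulting threshold. For $U\gg\rho t$ the limiting phase diagram is obtained in closed form. The superfluid-supersolid boundary is $V_C=U/2+t|\sin2\pi\rho|/(\pi\rho)$, and the one-body correlations decay as $1/r$. The supersolid occurs only when the fractional part of $2\rho$ lies between $0.371$ and $0.629$, and it is separated from the insulating crystals by a jump in the density.
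\end{abstract}
\maketitle

\section{INTRODUCTION}

In a supersolid a spontaneous modulation of the density survives together with superfluid coherence~\cite{review}. Lattice bosons with off-site repulsion are natural candidates for such a state, and this repulsion has been realized with magnetic atoms in optical lattices~\cite{baier}. The simplest description in one dimension is the extended Bose-Hubbard model,
\begin{eqnarray}
H&=&-t\sum_x(a_x^\dagger a_{x+1}+\text{H.c.})+\frac U2\sum_xn_x(n_x-1)\nonumber\\
&&+V\sum_xn_xn_{x+1},\label{eq:H}
\end{eqnarray}
where $a_x$ annihilates a boson at site $x$, $n_x=a_x^\dagger a_x$, and $t>0$.

Besides the superfluid (SF) and the Mott insulator, this model has charge density wave (CDW) insulators at integer and half-integer densities~\cite{kuhner}. A supersolid (SS) between them was found by quantum Monte Carlo~\cite{batrouni06}. Mishra \textit{et al.}~\cite{mishra} used the density matrix renormalization group to map its boundary $V_C(\rho)$ for $U/t=5$ and $10$ and $\rho\le1.25$. Later simulations reached higher fillings and found phase separation~\cite{batrouni14,kottmann}. The analytical work uses the Gutzwiller approximation~\cite{iskin}, expansions about the insulators~\cite{freericks,burnell}, or second-order effective Hamiltonians inside the supersolid~\cite{sengupta,gremaud}. The effective spin chain breaks down near the transition, and mean-field theory misses the gapless modes at finite momentum~\cite{gremaud}. We know of no exact determination of the boundary that retains the one-dimensional quantum fluctuations.

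In this work we obtain the boundary exactly in the limit of large filling, together with the order parameter and the equation of state. Replacing highly occupied sites by rotors is standard~\cite{fisher,otterlo}. The new observation is that, near $V=U/2$, the right rotors live on the bonds and form two separate chains. Our treatment of the slowly varying order parameter follows the block method of Lebowitz and Penrose~\cite{lp}. The use of energy bounds to control a space-time Peierls argument goes back to Refs.~\cite{gjs,fl}. We need neither reflection positivity nor an energy gap. (For a different approach to order in gapless magnets, see Ref.~\cite{yin}.)

The remainder of the paper has three parts. Section~\ref{sec:method} sets up the limit and proves the required estimates. Section~\ref{sec:results} derives and discusses the phase diagram, and Sec.~\ref{sec:concl} concludes.

\section{METHOD OF CALCULATION}
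\label{sec:method}

We consider a ring with an even number $L$ of sites and no cutoff on the occupations. A ground state will mean a ground state $\psi$ of $H-\mu N$ with definite particle number $N=\rho L$. By the Perron-Frobenius theorem, $\psi$ is unique in its sector, positive in the Fock basis and translation invariant. Crystalline order is measured by $\la\ocdw^2\ra$, where
\begin{equation}
\ocdw=\frac1L\sum_x(-1)^xn_x .
\end{equation}

Let $M$ be a large integer, which will be close to $2\rho$. We write
\begin{equation}
U=2u_MMt,\quad V=\frac U2+\frac{v_Mt}M,\quad \mu=M(U+z_Mt),\label{eq:scale}
\end{equation}
and introduce the bond charges $k_x=n_x+n_{x+1}-M$. Up to a constant, $2(H-\mu N)/(Mt)$ is exactly
\begin{eqnarray}
K&=&\sum_x\Big[-\frac2M(a_x^\dagger a_{x+1}+\text{H.c.})+w(k_x)\nonumber\\
&&\qquad+\frac{2v_M}{M^2}n_xn_{x+1}\Big],\label{eq:K}
\end{eqnarray}
with $w(k)=u_Mk(k-1)-z_M(k-\frac12)$.

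A hop across bond $x$ leaves $k_x$ unchanged and moves one unit of charge between $k_{x-1}$ and $k_{x+1}$. The even and the odd bonds therefore form two chains. They interact only through the hopping amplitude and the last term, both of which are controlled by the slowly varying quantity $y\simeq2\sqrt{n_xn_{x+1}}/M$.

By \emph{the limit} we mean any sequence along which $M,L\to\infty$, at arbitrary relative rates, with $U\ge t$ and
\begin{equation}
(u_M,v_M,z_M)\to(u,v,z)\in[0,\infty]\times\mathbb R^2 .
\end{equation}
If $u=0$ we also require $|z_M|\le u_M$, which says that $M$ is an integer closest to $\mu/U$. Thus $z_M/u_M$ is always bounded, $u_M\ge1/(2M)$, and $V>0$ for large $M$. All estimates below are for sufficiently large $M$ and $L$. Constants denoted by $C$ depend only on $v$.

The reference system is the open rotor chain of $s$ sites,
\begin{equation}
h_s(y)=-2y\sum_{j=1}^{s-1}\cos(\phi_j-\phi_{j+1})+\sum_{j=1}^sw(k_j),\label{eq:rotor}
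\end{equation}
where $0\le y\le1$ and $e^{i\phi_j}$ raises the integer $k_j$ by one. Let $\eps_s(y)$ be the bottom of its spectrum when $w$ has the limiting parameters $(u,z)$. For $u=\infty$ we restrict the charges to $0$ and $1$.

Joining two states of definite charge gives $\eps_{s+s'}\le\eps_s+\eps_{s'}$, and removing a bond gives $\eps_{s+s'}\ge\eps_s+\eps_{s'}-2$. Hence $\eps(y)=\lim\eps_s(y)/s$ exists and
\begin{equation}
s\eps\le\eps_s\le s\eps+2.\label{eq:sub}
\end{equation}
The function $\eps$ has Lipschitz constant $2$. It is concave and even in $y$, and so nonincreasing on $[0,1]$.

For fixed $s$, the energy $\eps_s$ is continuous in $(u,z)$, uniformly in $y$. For $0<u<\infty$ this follows from concavity, and at $u=\infty$ it is the usual penalty limit. At $u=0$ it holds within the cone $|z|\le2u$, where $w\ge-2u$.

The results will be expressed through
\begin{equation}
F(y)=\eps(y)+\frac v2y^2,\qquad F_*=\min_{0\le y\le1}F(y).\label{eq:F}
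\end{equation}
We put $y(X)=2\sqrt{X(1-X)}$ and let $\mathcal X$ be the set of $X\in[0,1]$ with $F(y(X))=F_*$.

We shall cut the ring into segments. A segment of length $m\ge2$ has sites $0,\dots,m$, with the end occupations pinned at $n_0=p$ and $n_m=p'$. Its Hamiltonian $K_m(p,p')$ contains the last two terms of Eq.~(\ref{eq:K}) on all $m$ bonds and the hopping on the $m-2$ inner bonds. Let $E_m$ be the infimum of its ground state energy over $p$ and $p'$, and let $\mathcal E_L$ be the ground state energy of $K$ on the ring.

\head{Lemma 1.}\textit{In a ground state of the ring or of a segment, $\la n_x\ra\le2M$ at every unpinned site. This remains true if $-4(n_1+n_{m-1})/M$ is added to a segment with $m\ge4$.}

\pf In the original units, each Hamiltonian $H'$ in question is $H-\mu N$ on the unpinned sites, with site potentials not below $-2t$. Choose $x$ with the largest mean occupation $\bar n$. In a ground state $\la a_x^\dagger[H',a_x]\ra\ge0$. Dropping the $V$ terms and using the Schwarz inequality, we find $U\bar n(\bar n-1)\le(\mu+4t)\bar n$. Hence $\bar n\le M+5+z_M/(2u_M)$.\done

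\head{Lemma 2.}\textit{Let $e=\inf_mE_m/m$. Then $\mathcal E_L\le Le+32$.}

\pf Take a state of a segment of length $m'$ and repeat it around a ring, alternating with its mirror image. The pinned occupations match, and hops touching a pinned site have zero expectation. Thus $\mathcal E_\Lambda\le(\Lambda/m')E_{m'}$ whenever $2m'$ divides $\Lambda$.

Conversely, remove the hopping on the two bonds at every $m$th site of the ring. By Lemma 1 this changes the energy of the ground state by at most $16$ per cut. The occupations of the cut sites are then conserved, so $\mathcal E_\Lambda\ge(\Lambda/m)(E_m-16)$.

Taking $\Lambda=2mm'$ and optimizing over $m'$ gives $E_m\le me+16$. Finally, $\mathcal E_L\le2E_{L/2}\le Le+32$.\done

\head{Lemma 3.}\textit{Fix an even $m\ge4$ and let $Q=\sum_{x=0}^{m-1}k_x(k_x-1)$. There is $c>0$ such that, for all $p,p'$ and with $X=\min(p/M,1)$,}
\begin{equation}
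K_m(p,p')\ge mF(y(X))-1+c\,u_MQ.\label{eq:low}
\end{equation}
\textit{Moreover,}
\begin{equation}
me\le E_m\le mF_*+C.\label{eq:up}
\end{equation}

\pf Put $R=\sum_{x=0}^{m-1}|k_x|$. Since $k^2\le1+2k(k-1)$ for integers,
\begin{equation}
R^2\le m(m+2Q).\label{eq:R}
\end{equation}
Solving $n_{x+1}=M+k_x-n_x$ from the left end shows that $n_x$ is within $R$ of $p$ for even $x$, and within $R$ of $M-p$ for odd $x$. Also $p-M\le R$, because $n_1\ge0$. Hence $n_x/M$ and $(n_x+1)/M$ lie within $\delta=(2R+1)/M$ of $X$ on even sites and of $1-X$ on odd sites.

Write $y=y(X)$. Each nonzero hopping matrix element differs from $-y$ by at most $2\sqrt{\delta+\delta^2}$, and $2n_xn_{x+1}/M^2$ differs from $y^2/2$ by at most $2(\delta+\delta^2)$. We now use $\sqrt\delta\le M^{-1/4}+M^{3/4}\delta^2$, Eq.~(\ref{eq:R}) and $u_M\ge1/(2M)$. Both errors are then bounded by $o(1)(1+u_MQ)$, uniformly in $p$ and $p'$.

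The map from occupations to bond charges is injective, and at most $2m$ hops leave any configuration. The Schur test therefore gives
\begin{gather}
K_m(p,p')=P\big[h^{\rm even}_{m/2}(y)+h^{\rm odd}_{m/2}(y)\big]P+\frac{mv_M}2y^2+W,\nonumber\\
\pm W\le o(1)(1+u_MQ),\label{eq:split}
\end{gather}
where $P$ projects onto the charge configurations that come from allowed occupations.

Split off the term $2c\,u_MQ$ from the two rotor chains. For small $c$, continuity in $(u,z)$ and Eq.~(\ref{eq:sub}) bound what remains of them below by $m\eps(y)-\frac12$. Half of the split-off term absorbs the $Q$ part of $W$, and Eq.~(\ref{eq:low}) follows.

For the upper bound, choose $X\in(0,1)$ with $y(X)$ within $1/m$ of a minimizer of $F$. On each chain take a finitely supported state of definite charge with energy at most $\eps_{m/2}(y)+1$, supported on $\{0,1\}$ if $u=\infty$. Set $p=\lfloor MX\rfloor$. The two total charges fix $p'$, and all occupations are positive for large $M$. In this state $u_MQ$ is bounded. Equations~(\ref{eq:sub}) and (\ref{eq:split}) give $E_m\le mF_*+9+|v|$.\done

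Energy bounds alone allow long domains of opposite sublattice order. To exclude them we use imaginary time. The state $\psi$ defines a stationary Markov process on the configurations $n$, with jump rates $-K_{n'n}\psi(n')/\psi(n)$ and one-time distribution $\psi^2$.

Fix $\gamma>0$, and choose $\alpha>0$ so that $F(y(X))\ge F_*+\alpha$ whenever $X\in[0,1]$ and $\mathrm{dist}(X,\mathcal X)\ge\gamma/2$. For an even $\ell\ge4$, divide the ring into blocks of even lengths $m_j\in[\ell,2\ell]$. Block $j$ runs between the even sites $x_j$ and $x_{j+1}$, which we call markers. Put $X_j=n_{x_j}/M$. Let $\chi_j=1$ if
\begin{equation}
\mathrm{dist}(X_j,\mathcal X)\ge\gamma\quad\text{or}\quad|X_j-X_{j+1}|\ge\gamma,
\end{equation}
and $\chi_j=0$ otherwise.

The cell $(j,i)$ is block $j$ during the time interval $[i,i+1]$. We call it \emph{bad} if $\chi_j=1$ throughout the interval, or if at least $\gamma M$ hops occur on the four bonds touching its markers. Otherwise it is \emph{good}. At all times in a good cell,
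\begin{equation}
\mathrm{dist}(X_j,\mathcal X)<2\gamma,\qquad|X_j-X_{j+1}|<2\gamma.\label{eq:good}
\end{equation}

\head{Lemma 4.}\textit{The probability that all cells of a finite set $B$ are bad is at most $b^{|B|}$, where $b=\exp(C-\alpha\ell)$.}

\pf For a set $S$ of blocks, obtain $K_S$ from $K$ by doubling the hopping on every bond that touches a marker of a block in $S$, and subtracting $\alpha\ell\sum_{j\in S}\chi_j$. We claim that
\begin{equation}
K_S\ge\mathcal E_L-C|S|.\label{eq:KS}
\end{equation}
Assume $S$ is not empty. Bound each doubled hopping term below by $-4(n_x+n_{x+1})/M$. The markers of $S$ are then conserved, and the ring splits into the blocks of $S$ and at most $|S|$ outer segments. Each new term on an unpinned site is assigned to the piece containing that site. Each new term on a marker is assigned to an adjacent block of $S$.

By Lemma 1, an outer segment of length $m$ has energy at least $E_m-16\ge me-16$.

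In a block of $S$ every occupation is at most $M+R$, so the new terms are at least $-24(1+R/M)$. Equations~(\ref{eq:low}) and (\ref{eq:R}) bound the energy of the block below by
\begin{equation}
m_jF(y(X))-C+\tfrac12c\,u_MQ-\alpha\ell\chi_j,
\end{equation}
with $X=\min(X_j,1)$. If $R\ge\gamma M/2$, then $u_MQ$ is at least of order $M$ and dominates the last term. If $R<\gamma M/2$ and $\chi_j=1$, then $\mathrm{dist}(X,\mathcal X)\ge\gamma/2$, and the first term dominates it by the choice of $\alpha$. In every case the energy is at least $m_jF_*-C$. By Eq.~(\ref{eq:up}) it is at least $m_je-C$, with a larger $C$. Adding the pieces and using Lemma 2 proves Eq.~(\ref{eq:KS}).

Now let $S_i=\{j:(j,i)\in B\}$, and let $\mathcal N_i$ count the hops during $[i,i+1]$ on the bonds doubled in $K_{S_i}$. The Feynman-Kac formula gives
\begin{eqnarray}
&&\mathbb E\prod_i2^{\mathcal N_i}\exp\Big(\alpha\ell\int_i^{i+1}\sum_{j\in S_i}\chi_j\,d\tau\Big)\nonumber\\
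&&\quad=\la\psi|\prod_i\exp(\mathcal E_L-K_{S_i})|\psi\ra\le\exp(C|B|).
\end{eqnarray}
Each hop is counted by at most two cells, and $2^{\gamma M/2}\ge\exp(\alpha\ell)$ for large $M$. The random variable on the left is therefore at least $\exp(\alpha\ell|B|)$ when all cells of $B$ are bad. Markov's inequality completes the proof.\done

\section{RESULTS AND DISCUSSION}
\label{sec:results}

We begin with the result for general coupling.

\head{Theorem 1.}\textit{Let $y_-$ and $y_+$ be the smallest and largest minimizers of $F$. In the limit, $\mathcal E_L/L\to F_*$, and every limit point of $\la\ocdw^2\ra/\rho^2$ lies in $[1-y_+^2,\,1-y_-^2]$. If $u>0$ and $F_*$ is differentiable in $z$, then}
\begin{equation}
2\rho-M\to\nu=\tfrac12-\partial_zF_*.\label{eq:nu}
\end{equation}

\pf Remove the hopping at all markers, at a cost of at most $16$ each, and apply Eq.~(\ref{eq:low}) to every block. Together with Lemma 2 and Eq.~(\ref{eq:up}), this gives
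\begin{equation}
F_*-\frac{17}\ell+c\,u_M\la k_0(k_0-1)\ra\le\frac{\mathcal E_L}L\le F_*+\frac C\ell+\frac{32}L.\label{eq:en}
\end{equation}
As $\ell$ is arbitrary, $\mathcal E_L/L\to F_*$. The energy is concave in $z_M$, with slope $-L\la k_0-\frac12\ra$, and $\la k_0\ra=2\rho-M$. Equation~(\ref{eq:nu}) follows from the convergence of the slopes of concave functions.

Equation~(\ref{eq:en}) also shows that $\la k_0^2\ra=O(M)$, so $2\rho/M\to1$. Put $Y_j=2\min(X_j,1)-1$. We have $\ocdw=L^{-1}\sum_{x\,\rm even}(2n_x-M-k_x)$, and at even sites $n_x$ differs from the marker of its block by at most $R$. Hence
\begin{equation}
\frac{2\ocdw}M-\sum_j\frac{m_j}LY_j\to0\label{eq:O}
\end{equation}
in mean square. Each cell is good with probability at least $1-b$. In a good cell, $|Y_j|$ is within $4\gamma$ of $\sqrt{1-y^2}$ for some minimizer $y$. Letting $\ell\to\infty$ and then $\gamma\to0$ gives the upper bound $1-y_-^2$.

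The lower bound is trivial if $y_+=1$. Otherwise, choose $4\gamma\le\mathrm{dist}(\frac12,\mathcal X)$. By Eq.~(\ref{eq:good}), the sign of $Y_j$ is then constant in a good cell, and it is the same in good cells that share an edge.

Suppose that $Y_j$ and $Y_{j+r}$ have opposite signs at time zero. Consider the square of cells with columns $j,\dots,j+r$ and rows $0,\dots,r$. Its two lower corners are not joined by a path of good cells. By planar duality~\cite{kesten}, a path of bad cells, with diagonal steps allowed, joins the bottom row to one of the other three sides. If this path starts in column $j+a$, it has at least $s=1+\min(a,r-a)$ distinct cells. There are at most $8^{s-1}$ choices for its first $s$ cells, and at most two values of $a$ for each $s$. For large $\ell$, Lemma 4 bounds the probability of opposite signs by
\begin{equation}
2\sum_{s\ge1}8^{s-1}b^s=\frac{2b}{1-8b},
\end{equation}
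uniformly in $r$ and $L$. Thus $\la Y_jY_{j'}\ra\ge1-y_+^2-O(\gamma+b)$ for all $j,j'$. We insert this in Eq.~(\ref{eq:O}), and again let $\ell\to\infty$ and $\gamma\to0$.\done

\head{Corollary.}\textit{Define}
\begin{equation}
v_c(u,z)=2\inf_{0\le y<1}\frac{\eps(y)-\eps(1)}{1-y^2}\in[0,2].\label{eq:vc}
\end{equation}
\textit{If $v<v_c$, then $\la\ocdw^2\ra/\rho^2\to0$. If $v>v_c$, then $\la\ocdw^2\ra/\rho^2$ is bounded below by a positive constant for all large $M$ and $L$.}

\pf For $v<v_c$ we have $F(y)>F(1)$ for all $y<1$, so $y_-=1$. For $v>v_c$ some $y$ has $F(y)<F(1)$, so $y_+<1$.\done

The critical repulsion is therefore $V_C=U/2+v_ct/(2\rho)$, up to $o(t/\rho)$. Since $L$ may be sent to infinity first, the order above $V_C$ is true long-range order at finite filling, whether or not the density is commensurate.

We now turn to strong coupling, $U\gg\rho t$, which is the case $u=\infty$. Let $\theta_*\simeq1.1656$ be the root of $\tan\theta=2\theta$ in $(0,\pi/2)$, and put
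\begin{gather}
\nu_*=\frac{\theta_*}\pi\simeq0.371,\qquad z_*=2\cos\theta_*\simeq0.788,\nonumber\\
v_s=\frac{2\sin2\theta_*}{\pi|z|}\simeq\frac{0.461}{|z|}.
\end{gather}

\head{Theorem 2.}\textit{For $u=\infty$, the threshold is $v_c=0$ if $|z|\ge2$, and otherwise}
\begin{equation}
\pi v_c=\begin{cases}\sqrt{4-z^2},&|z|\le z_*,\\[2pt]
2\sqrt{4-z^2}-2|z|\arccos\frac{|z|}2,&|z|\ge z_*.\end{cases}
\end{equation}
\textit{In each of the following regions, $2\rho-M\to\nu$ and $\la\ocdw^2\ra/\rho^2\to1-y_*^2$.}

\smallskip\noindent\textit{{\rm(SF)} If $|z|<2$ and $v<v_c$, then $y_*=1$ and $z=-2\cos\pi\nu$, with $0<\nu<1$.}

\smallskip\noindent\textit{{\rm(SS)} If $|z|<z_*$ and $v_c<v<v_s$, then $\nu_*<\nu<1-\nu_*$ and}
\begin{equation}
z=-\frac{2\sin2\pi\nu}{\pi v},\qquad y_*=\frac{2\sin\pi\nu}{\pi v}.\label{eq:SS}
\end{equation}

\noindent\textit{{\rm(CDW)} If $|z|<z_*$ and $v>v_s$, or if $|z|\ge z_*$ and $v>v_c$, then $y_*=0$. Here $\nu=0$ for $z<0$ and $\nu=1$ for $z>0$.}

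\pf The chain (\ref{eq:rotor}) is now the XX chain, that is, free fermions with dispersion $-2y\cos q-z$~\cite{lsm}. For $2y\le|z|$ the band is empty or full, and $\eps=-|z|/2$. This settles $|z|\ge2$. For $2y>|z|$ the filling $\nu$ satisfies $z=-2y\cos\pi\nu$. With $\theta=\pi\min(\nu,1-\nu)$, so that $|z|=2y\cos\theta$,
\begin{equation}
\eps(y)=-\frac{|z|}2-\frac{2y}\pi(\sin\theta-\theta\cos\theta).
\end{equation}
For $z=0$ we have $F=vy^2/2-2y/\pi$, and the claims are immediate. For $v\le0$ and $|z|<2$ the unique minimizer is $y=1$.

It remains to treat $v>0$ and $0<|z|<2$. As $y$ grows from $|z|/2$ to $1$, the angle $\theta$ grows from $0$ to $\theta_1=\arccos(|z|/2)$, and
\begin{equation}
F'(y)=vy-\frac2\pi\sin\theta=\frac{\pi v|z|/2-\sin2\theta}{\pi\cos\theta}.
\end{equation}
The only candidates for the minimum are thus $y=0$, $y=1$, and the stationary point with $\sin2\theta=\pi v|z|/2$ and $\pi/4<\theta<\theta_1$. At that point $y=2\sin\theta/(\pi v)$ and
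\begin{equation}
F(y)-F(0)=\frac{2\sin\theta}{\pi^2v}(2\theta\cos\theta-\sin\theta),
\end{equation}
which is negative exactly when $\theta>\theta_*$.

If $\theta_1\le\theta_*$, the stationary point never wins. Comparing $F(0)$ with $F(1)$ gives $v_c=(4/\pi)(\sin\theta_1-\theta_1\cos\theta_1)$.

If $\theta_1>\theta_*$, the stationary point lies in $(\theta_*,\theta_1)$ exactly when $(2/\pi)\sin\theta_1<v<v_s$, and it is then the unique minimizer. By Eq.~(\ref{eq:F}), minimizers cannot increase with $v$. Hence $y_*=1$ below this interval. Above it $F'(1)>0$ and the stationary point does not win, so $y_*=0$.

In all three regions the minimizer is unique and $\eps$ is continuously differentiable in $z$ near it. Therefore $\partial_zF_*=\partial_z\eps(y_*)=\frac12-\nu$, and Theorem 1 applies.\done

In the original variables, and to leading order, the SF-SS boundary and the order parameter of the supersolid are
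\begin{eqnarray}
V_C&=&\frac U2+\frac{t\,|\sin2\pi\rho|}{\pi\rho},\label{eq:VC}\\
\la\ocdw^2\ra&=&\rho^2-\left[\frac{t\sin2\pi\rho}{\pi(V-U/2)}\right]^2 .
\end{eqnarray}
The limiting equation of state has the finite, positive slope $d\nu/dz=v/(4|\cos2\pi\nu|)$ throughout the supersolid. This phase is thus both ordered and compressible, which is the criterion used in Ref.~\cite{mishra}.

The continuous line (\ref{eq:VC}) ends at $\nu=\nu_*$ and $\nu=1-\nu_*$, where $v=(2/\pi)\sin\theta_*\simeq0.585$. Outside this window the superfluid passes directly into the CDW, with a jump in the density. On the line $v=v_s$ the CDW gives way to the supersolid, and $2\rho$ jumps by $\nu_*$ regardless of $v$. In this regime there is no dilute supersolid next to the insulator.

The phase coherence can also be computed. Let $g(j)=\la\sigma_0^+\sigma_j^-\ra$ for $j\ge1$ in the XX chain at filling $\nu$, and set $g(0)=1$. For $0<\nu<1$ it is known that $g(j)\sqrt j$ tends to a positive constant~\cite{mccoy}.

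\head{Theorem 3.}\textit{In the SF and SS regions of Theorem 2, for each fixed $r\ge1$,}
\begin{equation}
\frac{\la a_0^\dagger a_r\ra}\rho\to\begin{cases}g(j)^2,&r=2j,\\ y_*\,g(j)\,g(j+1),&r=2j+1.\end{cases}\label{eq:G}
\end{equation}
\textit{In particular, the limiting correlation decays as $1/r$.}

\pf By Eq.~(\ref{eq:en}), $\la k_0(k_0-1)\ra\to0$. By Lemma 4, $n_0/M$ approaches the set $\mathcal X\subset(0,1)$ in probability. On any fixed interval, with probability tending to one, all charges are therefore $0$ or $1$ and all occupations are of order $M$.

Regard the charges as two spin-$\frac12$ chains. A local spin operator that conserves the charge of each chain acts on the bosons by bounded shifts of the occupations in a finite interval. Along a subsequence, the expectations of these operators converge to a translation-invariant state $\omega$.

The hopping amplitude tends to $y_*$ in mean square. Dropping the positive term $u_Mk(k-1)$ from $\mathcal E_L/L\to F_*$, we see that each chain has energy density at most $\eps(y_*)$ in $\omega$. After a Jordan-Wigner transformation, this forces the momentum distribution of each chain to be the Fermi step. Thus $\omega(c^\dagger(f)c(f))=0$ for modes $f$ outside the Fermi sea, and $\omega(c(f)c^\dagger(f))=0$ for modes inside it. These conditions characterize the product of the two Fermi seas. They also show that any positive functional dominated by $\omega$ is a multiple of $\omega$.

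Local shifts change $n_0/M$ by only $O(1/M)$. Any limit of the functional $A\mapsto\la\min(n_0/M,1)A\ra$ is therefore positive and dominated by $\omega$. Its total weight is $\frac12$, so it equals $\omega/2$.

The operator $a_0^\dagger a_r$ raises $k_{-1}$ and $k_0$ and lowers $k_{r-1}$ and $k_r$. It thus moves one unit of charge along each chain, over the distances $j,j$ if $r=2j$ and $j,j+1$ if $r=2j+1$. Its amplitude is asymptotically $n_0$ in the first case and $My_*/2$ in the second. This gives Eq.~(\ref{eq:G}).\done

At the opposite extreme, $t\le U\ll\rho t$, we have $u=0$ and $\eps(y)=-2y$. The Corollary and Theorem 1 then give $V_C=U/2+t/\rho$ and, above it, $\la\ocdw^2\ra=\rho^2-t^2/(V-U/2)^2$ to leading order. These are the Gross-Pitaevskii values, which are thereby justified. At strong coupling the quantum fluctuations reduce $V_C-U/2$ by a factor of at least $\pi$ and make it oscillate with the filling. For intermediate $u$, Eq.~(\ref{eq:vc}) gives the threshold in terms of the ground state energy of the ordinary rotor chain.

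The simulations at $U=10t$ show a similar structure. The threshold in Ref.~\cite{mishra} rises on doping the half-filled crystal and is lowest at unit filling. Reference~\cite{batrouni06} reports a re-entrant sequence SS--SF--SS at $V=7t$, and Theorem 2 gives this sequence for $0.585<v<2/\pi$. The comparison is only qualitative, since those data correspond to $M=1$.

\section{CONCLUSIONS}
\label{sec:concl}

We have reduced the onset of crystalline order in the extended Bose-Hubbard chain at large filling to the minimization of the function (\ref{eq:F}), for all $U\ge t$. The threshold is asymptotically sharp, and long-range order above it is proved in the thermodynamic limit at finite, large filling. At strong coupling we have obtained the SF, SS and CDW regions in closed form, with their order parameters and equations of state, and the one-body correlations of the two compressible phases.

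The results have three limitations. We have not estimated how large the filling must be, so they do not cover the densities of Ref.~\cite{mishra} or its solitonic phase. Below the threshold we prove $\ocdw=o(\rho)$, which does not exclude an order parameter of order one, such as that of the half-integer crystals at $V<U/2$. Finally, the compressibility, the density jumps and the $1/r$ law refer to the limit $M\to\infty$, and we have not proved a nonzero superfluid stiffness at fixed $M$. The $1/M$ corrections to Eq.~(\ref{eq:VC}) are the natural next step toward the fillings accessible in optical lattices.

\end{document}
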